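\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\law}{\operatorname{Law}}
\newcommand{\HS}{\mathrm{HS}}
\allowdisplaybreaks

\title{Closed-Loop Nash Equilibria of Many-Player Games\\ with Degenerate or No Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
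We solve the Nash system of a differential game with many players, on an arbitrary time interval and without ellipticity. In the absence of noise this system is of first order and is not hyperbolic, which has kept closed-loop equilibria out of the convergence theory for first order mean field games. For real-analytic, displacement monotone data with interactions of mean field size, we prove that it has a unique solution in an analytic class once the number $N$ of players is large. The drift may be nonlinear in the state and the control. The noise may be any additive square-integrable L\'evy process, including zero, and no constant depends on it. The deterministic equilibria converge to the mean field equilibrium, with an error $O(1/N)$ beyond that of the initial distribution. Analyticity cannot be relaxed to smoothness: for one $C^\infty$ displacement monotone game, local existence or local uniqueness fails for every $N\ge2$. The proof uses the cone property of the adjoint variable and the Jacobian flows of the maximum principle, continued to complex initial conditions.
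\end{abstract}

\section{Introduction}

Mean field games (MFGs) were introduced in \cite{HMC,LL} as limits of differential games with many players. For closed-loop equilibria, in which each player reacts to the current positions of all the others, this interpretation rests on a system of coupled Hamilton--Jacobi equations called the Nash system. For its convergence by means of the master equation, see \cite{CDLL}; for a compactness approach to closed-loop equilibria, see \cite{La}; for estimates uniform in the number of players under monotonicity conditions, see \cite{CR,CJR,JM}. In all these works every player has an independent nondegenerate Brownian noise. The limit problem needs no such noise. For displacement monotone master equations with degenerate or no noise, see \cite{GM,BMM}; for the convergence of open-loop equilibria in such settings, see \cite{FS,JT}.

Without noise, even the existence of closed-loop equilibria is a long-standing problem. Bressan and Shen \cite{BS1,BS2} solved the first order Nash system for small $BV$ data in one space dimension under a hyperbolicity condition, and showed that hyperbolicity fails in general; see also \cite{Br}. Linear-quadratic games reduce to Riccati equations \cite{BO}. For analytic data, the Cauchy--Kovalevskaya theorem applies near the terminal time \cite{PC}. The work closest to ours is that of Cirant, Jackson and Redaelli \cite{CJR}. They reach MFGs without idiosyncratic noise by letting the noise vanish as $N\to\infty$, keeping it positive for each $N$. We know of no earlier result that gives classical closed-loop equilibria on an arbitrary horizon for a general class of nonlinear deterministic games with many players.

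More precisely, player $i\in\{1,\dots,N\}$ controls a state in $\R^d$ and minimizes $J^i$, where
\begin{equation}\label{game}
\left\{\begin{aligned}
&J^i=\E\Big[\int_t^T\big(\ell(X^i_s,\alpha^i_s)+f^i(X_s)\big)ds+g^i(X_T)\Big],\\
&X^i_s=x^i+\int_t^s b(X^i_\tau,\alpha^i_\tau)\,d\tau+\xi^i_s-\xi^i_t .
\end{aligned}\right.
\end{equation}
Here $\xi=(\xi^1,\dots,\xi^N)$ is a L\'evy process with generator $\cL$. The case of main interest is $\xi=0$, $\cL=0$. With $H(x,p):=\inf_a\{\ell(x,a)+p\cdot b(x,a)\}$, the Nash system is
\begin{equation}\label{nash}
\left\{\begin{aligned}
&\partial_tu^i+\cL u^i+H(x^i,D_iu^i)+\sum_{j\ne i}H_p(x^j,D_ju^j)\cdot D_ju^i+f^i(x)=0,\\
&u^i(T,x)=g^i(x),\qquad i=1,\dots,N.
\end{aligned}\right.
\end{equation}
Our main result, Theorem~\ref{main}, is that for analytic displacement monotone data and any $T$, System \eqref{nash} has a unique regular solution for all $N\ge N_0$, where $N_0$ does not depend on $\xi$. The horizon and the total strength of the interaction need not be small. The solution for $\xi=0$ is the vanishing viscosity limit at fixed $N$ (Corollary~\ref{visc}), and it converges to the first order MFG (Theorem~\ref{limit}). Theorem~\ref{ill} shows that well-posedness is false for $C^\infty$ data. We make no claim about discontinuous feedback equilibria.

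The starting point is the method of Bensoussan, Huang, Tang and Yam \cite{BHTY} for mean field type control. The optimality condition confines the adjoint variable to a cone, on which the convexity of the cost dominates the curvature of the dynamics; this cone property first appeared in \cite{BWYY}. The forward-backward system is then monotone in the sense of \cite{HP}, and its Jacobian flows give regularity with no help from the noise. We carry this method to complex initial conditions. It yields a decoupling field that is holomorphic when each player's position ranges over a complex strip whose width is independent of $N$.

As in \cite{CJR}, we then compare the closed-loop system with the open-loop one. The extra term loses a derivative, which is recovered in \cite{CJR} from the noise. We recover it from the strips. A holomorphic map on a product of $N$ strips has a Jacobian whose Hilbert--Schmidt norm is controlled by the supremum of the map, with no factor depending on $N$. The lost derivative therefore carries a coefficient of order $N^{-1/2}$, and a weighted Cauchy--Kovalevskaya iteration of the type in \cite{Ni,Wa} runs over the whole interval $[0,T]$.

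Section~\ref{s2} fixes the notation and the problem. Section~\ref{s3} contains the assumptions, the cone property and the equations for the adjoint fields. Section~\ref{s4} treats the open-loop system and its Jacobian flows, and Section~\ref{s5} constructs the closed-loop correction. Section~\ref{s6} gives the results on the Nash system. Some proofs are deferred to Appendices~\ref{aA}--\ref{aD}.

\section{Preliminaries and problem formulation}\label{s2}

\subsection{Probability space and notations}

The process $\xi$ is a square-integrable L\'evy process in $\R^{Nd}$, considered with its augmented filtration. Its generator has the form
\[
\cL\phi(x)=\mathfrak b\cdot D\phi(x)+\tfrac12\operatorname{tr}(\mathfrak aD^2\phi(x))+\int\big(\phi(x+e)-\phi(x)-e\cdot D\phi(x)\big)\mathfrak n(de),
\]
with $\mathfrak a\ge0$ and $\int|e|^2\mathfrak n(de)<\infty$. Its components may be dependent, so common noise is included.

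For $z=(z^1,\dots,z^N)\in(\C^d)^N$, put $|z|_\infty=\max_j|z^j|$ and $|z|_2^2=\sum_j|z^j|^2$. The symbol $D_j$ denotes differentiation in $z^j$. Transposes and dot products involve no conjugation. For a matrix $A$ with $d\times d$ blocks $A_{ij}$, we write $A^\circ$ for $A$ with its diagonal blocks set to zero. The block column and block row without their diagonal block are $A_{-j,j}$ and $A_{i,-i}$. With $\|\cdot\|$ the Euclidean operator norm, set
\[
\|A\|_*:=\max_i\|A_{ii}\|+N\max_{i\ne j}\|A_{ij}\|.
\]
This norm is submultiplicative, it dominates the operator norms for $|\cdot|_2$ and $|\cdot|_\infty$, and
\begin{equation}\label{star}
\|A^\circ\|_{\HS}\le\sqrt d\,\|A\|_*,\qquad \|A_{-j,j}\|,\ \|A_{i,-i}\|\le N^{-1/2}\|A\|_* .
\end{equation}
Averaging $|A\eta|_2^2$ over $\eta\in\{\pm1\}^{Nd}$ gives the dimension-free inequality
\begin{equation}\label{HS}
\|A\|_{\HS}\le\sqrt d\,\sup_{|\eta|_\infty\le1}|A\eta|_2 .
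\end{equation}

\subsection{Holomorphic fields and linear equations}

Let $\T_r:=\{z:|\im z|_\infty<r\}$. Given a positive $C^1$ function $R$ on $[t_0,t_1]$, set
\[
\D:=\{(t,z):t\in[t_0,t_1],\ z\in\T_{R(t)}\},\qquad \varrho(t,z):=R(t)-|\im z|_\infty .
\]
A \emph{field} on $\D$ is a continuous map that is holomorphic in $z$, real for real $z$, and of at most linear growth on each set $\{\varrho\ge\varepsilon\}$. For a field with values in a normed space, put $|Dh|:=\sup_{|\eta|_\infty\le1}|Dh\,\eta|$. Cauchy's estimate on the disc $\{z+\zeta\eta:|\zeta|\le\varrho/2\}$ shows that, for $\theta\ge0$,
\begin{equation}\label{cauchy}
|h(t,\cdot)|\le\varrho^{-\theta}\quad\Longrightarrow\quad|Dh(t,\cdot)|\le2^{1+\theta}\varrho^{-1-\theta}.
\end{equation}
The operator $\cL$ acts on fields through real shifts. The next lemma is proved in Appendix~\ref{aA}.

\begin{lemma}\label{linear}
Let $B$ be a $\C^{Nd}$-valued field with $\|DB\|_*\le L$, and suppose that $R'\ge LR+c$ with $c\ge0$. For $(t,z)\in\D$, the characteristic
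\[
Z_s=z+\int_t^sB(\tau,Z_\tau)\,d\tau+\xi_s-\xi_t
\]
exists on $[t,t_1]$, is holomorphic in $z$, and satisfies
\begin{equation}\label{flow}
\varrho(s,Z_s)\ge\varrho(t,z)+c(s-t),\qquad\|DZ_s\|_*\le e^{L(s-t)}.
\end{equation}
If $h$ is a field on $\D$ and $\phi$ is a field on $\T_{R(t_1)}$, then
\[
y(t,z)=\E\Big[\phi(Z_{t_1})+\int_t^{t_1}h(s,Z_s)\,ds\Big]
\]
is the unique field that is $C^1$ in $t$ and solves $\partial_ty+\cL y+Dy\,B+h=0$ with $y(t_1)=\phi$.
\end{lemma}

\subsection{Problem formulation}

A \emph{closed-loop Nash equilibrium} is a family of feedbacks $\alpha^i(t,x)$, Lipschitz in $x\in\R^{Nd}$, with the following property. For every initial condition $(t,x)$ and every $i$, if the other players keep their feedbacks, then no adapted square-integrable control gives player $i$ a lower cost than $\alpha^i$.

A classical solution $u$ of \eqref{nash} is \emph{regular} if, for some $r>0$, each $Du^i$ extends to a field on $[0,T]\times\T_r$, with $D^2u^i$ and $D_ju^i$ $(j\ne i)$ bounded there.

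\section{Maximum principle}\label{s3}

\subsection{Assumptions and the cone property}

Fix $r_0\in(0,1]$, $K_0,K\ge1$ and $\lambda\in\R$. Controls take values in $\R^n$, and we write $\zeta=(x,a)$.

\medskip\noindent{\bf (A1)} The functions $b$ and $\ell$ extend holomorphically to $\{|\im\zeta|<r_0\}$, where
\[
|Db|,\ |D^2\ell|,\ |D\ell(0)|\le K_0,\qquad |D^2b(\zeta)|\le\frac{K_0}{1+|\zeta|}.
\]
At real points, $|b_a^\top p|\ge|p|/K_0$ for all $p\in\R^d$, and
\begin{equation}\label{convex}
D^2\ell(\zeta)+p\cdot D^2b(\zeta)\ge\operatorname{diag}(\lambda I_d,K_0^{-1}I_n)\quad\text{whenever }|p|\le K_0^2(1+|\zeta|).
\end{equation}

\noindent{\bf (A2)} The functions $f^i$ and $g^i$ extend holomorphically to $\T_{r_0}$, where
\[
\|D_iD_if^i\|,\ \|D_iD_ig^i\|\le K,\qquad|D_jf^i|,\ |D_jg^i|\le K/N\quad(j\ne i).
\]

\noindent{\bf (A3)} Let $\mathsf f=(D_if^i)_i$, $\mathsf g=(D_ig^i)_i$, $\sF=D\mathsf f$ and $\sG=D\mathsf g$. At real points,
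\[
\eta\cdot\sF\eta\ge-(\lambda+K/N)|\eta|_2^2,\qquad\eta\cdot\sG\eta\ge-(K/N)|\eta|_2^2\qquad(\eta\in\R^{Nd}).
\]

We comment on these assumptions.
\begin{enumerate}
\item (A1) is an analytic form of the structure used in \cite{BHTY}. It holds for $b=a$, $\ell=|a|^2/2$, with $\lambda=0$. It also holds, with $\lambda=1/2$, for $\ell=|\zeta|^2/2$ and $b=b_0x+a+\varepsilon e^{-|\zeta|^2}b_1$ when $\varepsilon$ is small.
\item (A3) is displacement monotonicity, up to an error of order $1/N$. The game need not be symmetric or potential.
\item Let $m_x=N^{-1}\sum_j\delta_{x^j}$ and $g^i(x)=G(x^i,m_x)$, where $G(x,m)=G_0(x)+\int\phi(x,y)\,m(dy)$. Then (A2) holds if $D^2G_0$ and $D\phi$ have bounded holomorphic extensions to a strip. (A3) holds if $G$ is displacement monotone, that is, if $X\mapsto D_xG(X,\law X)$ is monotone on $L^2$. An example is $G_0=0$ and $\phi(x,y)=\kappa\sqrt{1+|x-y|^2}+e\cdot y$, for any $\kappa\ge0$ and $e\in\R^d$. The same remarks apply to $f^i$.
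\end{enumerate}

From now on, constants depend only on $(d,n,T,r_0,K_0,K,\lambda)$ unless we say otherwise. In particular, they do not depend on $N$ or $\xi$.

\begin{proposition}[Cone property]\label{cone}
Assume (A1).
\begin{enumerate}
\item[(i)] Every real solution of $\ell_a+b_a^\top p=0$ satisfies $|p|\le K_0^2(1+|\zeta|)$. For each $(x,p)$ there is exactly one solution $a=\hat a(x,p)$, and it attains the infimum defining $H$.
\item[(ii)] There are $r_1\in(0,r_0/2]$ and $c_1,C_0>0$ such that $\hat a$ and $H$ extend holomorphically to $\{|\im x|,|\im p|<r_1\}$, with $D\hat a$, $D^2H$ and $D^3H$ bounded by $C_0$. At real points,
\begin{equation}\label{signs}
H_p=b(x,\hat a),\qquad H_{pp}\le-c_1I,\qquad H_{xx}\ge\lambda I .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
At a solution, $|p|\le K_0|b_a^\top p|=K_0|\ell_a|\le K_0^2(1+|\zeta|)$. Taking $p=0$ in \eqref{convex} shows that $\ell$ is uniformly convex in $a$. Since $b_a$ is bounded, the map $a\mapsto\ell_a+b_a^\top p$ points outward on large spheres and has degree one. All its zeros lie in the cone, so its Jacobian is positive definite at each of them by \eqref{convex}. Hence it has exactly one zero, which is the minimizer by coercivity. Part (ii) is proved in Appendix~\ref{aB}.
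\end{proof}

By (A2) and Cauchy's estimate, we may enlarge $C_0$ so that $\|\sF\|_*,\|\sG\|_*\le C_0$ on $\T_{r_1}$. For $z,v\in(\C^d)^N$, the vectors $H_p(z,v)$ and $H_x(z,v)$ are formed componentwise. The second derivatives $H_{pp}$, $H_{xx}$, $H_{px}=D_xH_p$ and $H_{xp}=H_{px}^\top$ are then block diagonal matrices.

\subsection{The adjoint fields}

Let $u$ be a regular solution. Put $v^i=D_iu^i$, $q^{ik}=D_ku^i$ for $k\ne i$, and $B=H_p(x,v)$. Differentiating \eqref{nash} gives
\begin{equation}\label{adj}
\left\{\begin{aligned}
&\partial_tv+\cL v+Dv\,B+H_x(x,v)+\mathsf f+\cE=0,&&v(T)=\mathsf g,\\
&\partial_tq^{ik}+\cL q^{ik}+Dq^{ik}B+\sum_{j\ne i}(D_kB^j)^\top q^{ij}+D_kf^i=0,&&q^{ik}(T)=D_kg^i,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{err}
\cE^i:=\sum_{j\ne i}(D_iB^j)^\top q^{ij}=\sum_{j\ne i}(D_iv^j)^\top H_{pp}(x^j,v^j)\,q^{ij}.
\end{equation}
By analytic continuation, \eqref{adj} also holds on a tube $\T_r$. The following converse is proved in Appendix~\ref{aB}.

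\begin{proposition}\label{suff}
Assume (A1) and (A2). Let $(v,q)$ be fields on $[0,T]\times\T_r$ that solve \eqref{adj}, with $q$, $Dv$ and $Dq$ bounded. Then \eqref{nash} has a regular solution with $D_iu^i=v^i$ and $D_ku^i=q^{ik}$. The feedbacks $\hat a(x^i,v^i(t,x))$ form a closed-loop Nash equilibrium, with costs $u^i$.
\end{proposition}

\section{The open-loop system and its Jacobian flows}\label{s4}

Deleting $\cE$ from \eqref{adj} leaves the closed equation
\begin{equation}\label{open}
\partial_t\bar v+\cL\bar v+D\bar v\,\bar B+H_x(z,\bar v)+\mathsf f=0,\qquad\bar v(T)=\mathsf g,\qquad\bar B:=H_p(z,\bar v).
\end{equation}
Its solution is the decoupling field of the forward-backward system given by the maximum principle for open-loop controls.

\subsection{Real initial conditions}

\begin{lemma}\label{real}
Assume (A1)--(A3). There are $N_1$ and $M\ge1+C_0$ with the following property. If $N\ge N_1$ and a field $\bar v$ solves \eqref{open} on some $[t_0,T]\times\T_r$, with $D\bar v$ bounded, then $\|D\bar v\|_*\le M$ on $[t_0,T]\times\R^{Nd}$.
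\end{lemma}

\begin{proof}
The matrix $A=D\bar v$ satisfies $A(T)=\sG$ and
\begin{equation}\label{ric}
(\partial_t+\cL+\bar B\cdot D)A+AH_{pp}A+AH_{px}+H_{xp}A+H_{xx}+\sF=0 .
\end{equation}
Let $X$ be the characteristic of $\bar B$ from a real point $(t,x)$, and let $\eta\in\R^{Nd}$. The Jacobian flow $Y_s=DX_s\,\eta$, $\Pi_s=A(s,X_s)Y_s$ solves
\[
\dot Y=H_{px}Y+H_{pp}\Pi,\qquad d\Pi=-\big((H_{xx}+\sF)Y+H_{xp}\Pi\big)ds+d\mathcal M,\qquad\Pi_T=\sG Y_T,
\]
where $\mathcal M$ is a martingale. Set $I=\E\int_t^T|\Pi|_2^2\,ds$ and $S=\sup_s\E|Y_s|_2^2$. In the differential of $Y\cdot\Pi$ the mixed terms cancel, so \eqref{signs} and (A3) give
\[
c_1I\le\eta\cdot\Pi_t+K(1+T)S/N .
\]
The forward and backward equations give $S\le C(|\eta|_2^2+I)$ and $|\Pi_t|_2^2\le C(S+I)$. For large $N$ the term $S/N$ is absorbed, and we obtain $|\Pi_t|_2^2\le C(|\eta|_2|\Pi_t|_2+|\eta|_2^2)$. Thus $\|A\|\le C$.

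We next estimate the off-diagonal blocks. Since $H_{pp}$ is block diagonal, the bound just proved gives
\[
\|(AH_{pp}A)_{-j,j}\|\le C\|A_{-j,j}\|.
\]
The same bound holds for the two linear terms in \eqref{ric}, and $(H_{xx})_{-j,j}=0$. By \eqref{star}, the corresponding columns of $\sF$ and $\sG$ have norm at most $C_0N^{-1/2}$. We integrate \eqref{ric} along $X$, take the supremum over $x$, and apply Gr\"onwall's lemma. This gives $\|A_{-j,j}\|\le CN^{-1/2}$, and in the same way $\|A_{i,-i}\|\le CN^{-1/2}$. Finally, for $i\ne j$,
\[
\|(AH_{pp}A)_{ij}\|\le C\|A_{ij}\|+C\|A_{i,-i}\|\,\|A_{-j,j}\|\le C\|A_{ij}\|+C/N .
\]
One more application of Gr\"onwall's lemma gives $\|A_{ij}\|\le C/N$.
\end{proof}

\subsection{Complex initial conditions}

Put $L:=C_0(1+4M)$. The following local statement is proved in Appendix~\ref{aC}.

\begin{lemma}\label{step}
There is $\delta>0$ with the following property. Let $0<r\le r_1/(8M)$, and let $\phi$ be a field on $\T_r$ with $\|D\phi\|_*\le2M$. Then the differential equation in \eqref{open}, with $\bar v(t_1)=\phi$, has a solution that is a field on $[(t_1-\delta)^+,t_1]\times\T_{r/2}$ and satisfies $\|D\bar v\|_*\le4M$.
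\end{lemma}

\begin{theorem}\label{base}
Assume (A1)--(A3) and $N\ge N_1$. There is $\bar r\in(0,r_1/(8M)]$, independent of $N$ and $\xi$, such that \eqref{open} has a solution that is a field on $[0,T]\times\T_{\bar r}$, with
\[
\|D\bar v\|_*\le4M,\qquad\|D\bar B\|_*\le L,\qquad|\im\bar v|_\infty\le r_1/2 .
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{step} repeatedly, starting with $t_1=T$, $\phi=\mathsf g$ and $r=r_1/(8M)$. After each step, Lemma~\ref{real} gives $\|D\bar v\|_*\le M$ at real points. Let $x$ and $y$ be real, with $|y|_\infty<r/20$. The function
\[
\zeta\mapsto D\bar v(t,x+\zeta y)-D\bar v(t,x)
\]
is holomorphic for $|\zeta|<10$, vanishes at $0$, and has $\|\cdot\|_*$-norm at most $5M$. By the Schwarz lemma at $\zeta=\mathrm i$, we have $\|D\bar v\|_*\le2M$ on $\T_{r/20}$. So the next step can be taken with $r/20$ in place of $r$ and with the same $\delta$. After $\lceil T/\delta\rceil$ steps we reach $t=0$. The last two bounds follow from the first, because $\bar v$ is real at real points.
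\end{proof}

\section{The closed-loop correction}\label{s5}

Write $v=\bar v+w$, $q^i=(q^{ik})_{k\ne i}$ and $y=(w,q^1,\dots,q^N)$, with the norm
\[
|y|:=\max\{|w|_2,|q^1|_2,\dots,|q^N|_2\}.
\]
Set $\beta=H_p(z,v)-H_p(z,\bar v)$ and $\gamma=H_x(z,v)-H_x(z,\bar v)$, so that $B=\bar B+\beta$. System \eqref{adj} becomes
\begin{equation}\label{pert}
\partial_ty+\cL y+Dy\,\bar B+\cN(y)=0,\qquad y(T)=y_T:=\big(0,(D_kg^i)_{k\ne i}\big),
\end{equation}
where the components of $\cN(y)$ are
\[
Dw\,\beta+D\bar v\,\beta+\gamma+\cE\qquad\text{and}\qquad Dq^{ik}\beta+\sum_{j\ne i}(D_kB^j)^\top q^{ij}+D_kf^i .
\]
The next lemma says that derivatives of $y$ enter only when multiplied by $y$, with constants free of $N$.

\begin{lemma}\label{nonlin}
On $[0,T]\times\T_{\bar r}$ we have $|\cN(0)|+|y_T|+|Dy_T|\le CN^{-1/2}$. At any point where $|\im w|_\infty,|\im w'|_\infty\le r_1/4$,
\begin{equation}\label{lip}
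\begin{aligned}
|\cN(y)-\cN(y')|\le{}&C(1+|y|+|y'|)(1+|Dy|+|Dy'|)\,|y-y'|\\
&+C(|y|+|y'|)\,|Dy-Dy'| .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from (A2) and Cauchy's estimate. By Proposition~\ref{cone}, $\beta$ and $\gamma$ vanish at $w=0$ and are Lipschitz in $w$ for $|\cdot|_2$. Also $|Dy\,\beta|\le|Dy|\,|\beta|_2$ and $\|D\bar v\|\le4M$. This handles the terms $Dy\,\beta$, $D\bar v\,\beta$ and $\gamma$.

The term $\cE$ is trilinear in $(Dv,H_{pp},q)$. The Cauchy--Schwarz inequality in $j$, followed by summation over $i$, gives
\[
|\cE|_2\le\|(Dv)^\circ\|_{\HS}\,\|H_{pp}\|\,\max_i|q^i|_2 ,
\]
and the same bound holds when any factor is replaced by a difference. By \eqref{star} and \eqref{HS},
\[
\|(Dv)^\circ\|_{\HS}\le C(1+|Dy|),\qquad\|Dv-Dv'\|_{\HS}\le C|Dy-Dy'| .
\]
Moreover $\|H_{pp}(z,v)-H_{pp}(z,v')\|\le C|y-y'|$, and likewise for $H_{px}$. This handles $\cE$.

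The remaining sum has $|\cdot|_2$-norm at most $\|DB\|\,|q^i|_2$, where $DB=H_{px}+H_{pp}(D\bar v+Dw)$. The same estimates give
\[
\|DB\|\le C(1+|Dy|),\qquad\|DB-DB'\|\le C(1+|Dy|)|y-y'|+C|Dy-Dy'| .\qedhere
\]
\end{proof}

\begin{theorem}\label{corr}
Assume (A1)--(A3). There are $N_0$ and $r_2>0$ such that, for $N\ge N_0$, Equation \eqref{pert} has a solution that is a field on $[0,T]\times\T_{r_2}$, with $|y|+|Dy|\le CN^{-1/2}$.
\end{theorem}

\begin{proof}
Let $R(t)=\bar re^{-(L+1)(T-t)}$ and $c=R(0)$. Then $R'\ge LR+c$ and $\varrho\le1$ on $\D$. For $\Lambda\ge1$, consider the real Banach space of fields $h$ on $\D$ with
\[
[h]:=\sup_{\D}e^{-\Lambda(T-t)}\varrho^{1/2}|h|<\infty .
\]
Let $y_h$ be the solution of $\partial_ty+\cL y+Dy\,\bar B+h=0$, $y(T)=y_T$, given by Lemma~\ref{linear}. We look for a fixed point of $h\mapsto\cN(y_h)$.

By \eqref{flow} and Lemma~\ref{nonlin}, the field $y_0$ corresponding to $h=0$ satisfies $|y_0|+|Dy_0|\le CN^{-1/2}$. Hence $[\cN(y_0)]\le C_1N^{-1/2}$ for large $N$, with $C_1$ independent of $\Lambda$. The formula in Lemma~\ref{linear}, its derivative in $z$, and \eqref{cauchy} give
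\begin{align*}
|y_h-y_{h'}|&\le e^{\Lambda(T-t)}[h-h']\int_0^\infty\frac{e^{-\Lambda s}\,ds}{(cs)^{1/2}}\le C\Lambda^{-1/2}e^{\Lambda(T-t)}[h-h'],\\
|Dy_h-Dy_{h'}|&\le Ce^{\Lambda(T-t)}[h-h']\int_0^\infty\frac{ds}{(\varrho+cs)^{3/2}}\le C\varrho^{-1/2}e^{\Lambda(T-t)}[h-h'].
\end{align*}
On the ball $[h]\le2C_1N^{-1/2}$ we therefore have
\[
|y_h|+\varrho^{1/2}|Dy_h|\le\kappa:=C_2e^{\Lambda T}N^{-1/2}.
\]
If $\kappa\le r_1/4$, then \eqref{lip} applies on this ball and yields
\[
[\cN(y_h)-\cN(y_{h'})]\le C_3(\Lambda^{-1/2}+\kappa)\,[h-h'] .
\]
The constants $C_2$ and $C_3$ do not depend on $\Lambda$. Choose $\Lambda$ with $C_3\Lambda^{-1/2}\le1/4$. Then choose $N_0\ge N_1$ so that $\kappa\le\min\{r_1/4,1/(4C_3)\}$ for $N\ge N_0$. The map $h\mapsto\cN(y_h)$ is now a $\frac12$-contraction of the ball into itself. Its fixed point gives the solution, and we take $r_2=c/2$.
\end{proof}

At real points the individual components are smaller still.

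\begin{proposition}\label{sharp}
The solution in Theorem~\ref{corr} satisfies $|\cE^i|+|w^i|+|q^{ik}|\le C/N$ on $[0,T]\times\R^{Nd}$.
\end{proposition}

\begin{proof}
By \eqref{star}, \eqref{HS} and Theorem~\ref{corr}, both $\|(Dv)_{-i,i}\|$ and $|q^i|_2$ are at most $CN^{-1/2}$. Hence $|\cE^i|\le C/N$.

By the mean value theorem, $D\bar v\,\beta+\gamma=\mathsf Mw$ for a matrix $\mathsf M(t,x)$ with $\|\mathsf M\|_*\le C$. Let $X$ be the real characteristic of $B$, and let $\dot\Gamma_s=\Gamma_s\mathsf M(s,X_s)$ with $\Gamma_t=I$. Dynkin's formula gives
\begin{equation}\label{wrep}
w(t,x)=\E\int_t^T\Gamma_s\,\cE(s,X_s)\,ds ,
\end{equation}
so $|w|_\infty\le C/N$.

In the equation for $q^{ik}$, the term $j=k$ is at most $C|q^{ik}|$. The rest of the sum is at most $\|(DB)_{-k,k}\|\,|q^i|_2\le C/N$. Integrating along $X$ and using (A2) and Gr\"onwall's lemma completes the proof.
\end{proof}

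\section{The Nash system}\label{s6}

\subsection{Existence and uniqueness}

\begin{theorem}\label{main}
Assume (A1)--(A3). There are $N_0$ and $C$, depending only on $(d,n,T,r_0,K_0,K,\lambda)$, such that the following hold for every $N\ge N_0$ and every square-integrable L\'evy process $\xi$, including $\xi=0$.
\begin{enumerate}
\item[(i)] The Nash system \eqref{nash} has exactly one regular solution $u$.
\item[(ii)] The feedbacks $\hat a(x^i,D_iu^i(t,x))$ form a closed-loop Nash equilibrium, with costs $u^i$.
\item[(iii)] At real points, and for $j\ne i$,
\[
|D_iu^i-\bar v^i|+|D_ju^i|\le C/N,\qquad|D_iu^i(t,x)-D_iu^i(t,x')|\le C|x-x'|_\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and (ii) follow from Theorems~\ref{base} and \ref{corr} and Proposition~\ref{suff}. The same theorems and Proposition~\ref{sharp} give (iii).

For uniqueness, let $u'$ be another regular solution, and let $y'=(w',q')$ be the corresponding solution of \eqref{pert}. In this part, constants may depend on $N$ and $u'$. The term $\cE'$ is bounded, so \eqref{wrep} shows that $w'$ is bounded at real points. Since $Dw'$ is bounded, there is $r\le r_2$ such that $y,y',Dy,Dy'$ are bounded on $[0,T]\times\T_r$ and \eqref{lip} applies there.

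Suppose that $y=y'$ at some time $t_1>0$. For $\Lambda>Lr$, use $R(t)=r-\Lambda(t_1-t)$ on $[(t_1-r/(2\Lambda))^+,t_1]$, and set $\mathfrak d=\sup_\D\varrho\,|y-y'|$. By \eqref{lip} and \eqref{cauchy},
\[
|\cN(y)-\cN(y')|\le C\mathfrak d\,\varrho^{-2}.
\]
Lemma~\ref{linear}, with $c=\Lambda-Lr$, gives $\mathfrak d\le C\mathfrak d/(\Lambda-Lr)$. For large $\Lambda$, independent of $t_1$, this forces $\mathfrak d=0$. By analytic continuation, $y=y'$ on all of $\T_r$ during this time interval. Starting from $t_1=T$, we reach $t=0$ in finitely many steps. Thus $Du=Du'$, and \eqref{nash} then gives $u=u'$.
\end{proof}

\begin{corollary}\label{visc}
Fix $N\ge N_0$, and let $u_\sigma$ be the regular solution for $\cL=\sigma\Delta$. As $\sigma\downarrow0$, we have $u_\sigma\to u_0$ locally uniformly, together with all spatial derivatives.
\end{corollary}

\begin{proof}
For $\sigma\le1$, the fields $q_\sigma$, $Dv_\sigma$ and $Dq_\sigma$ are uniformly bounded on $\T_{r_2}$. Equation \eqref{adj} at $x=0$ and Gr\"onwall's lemma bound $v_\sigma(t,0)$. Equations \eqref{adj} and \eqref{nash} then bound the time derivatives locally. By Cauchy's estimates the family is locally precompact. Every limit point is a regular solution for $\cL=0$, and so equals $u_0$.
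\end{proof}

\subsection{The mean field limit}

\noindent{\bf (A4)} For every $N$, the costs satisfy (A2) and (A3) with the same constants. There are functions $F$ and $G$, with $D_xF$ and $D_xG$ $K$-Lipschitz on $\R^d\times(\mathcal P_2(\R^d),W_2)$, such that at real points
\[
|D_if^i(x)-D_xF(x^i,m_x)|+|D_ig^i(x)-D_xG(x^i,m_x)|\le K/N .
\]

\medskip
This covers the examples given after (A3). The maximum principle for the first order MFG is the following system for square-integrable random variables:
\begin{equation}\label{mfg}
\left\{\begin{aligned}
&\dot X=H_p(X,P),&&\law X_0=m_0,\\
&\dot P=-H_x(X,P)-D_xF(X,\law X),&&P_T=D_xG(X_T,\law X_T).
\end{aligned}\right.
\end{equation}
The next two theorems are proved in Appendix~\ref{aD}.

\begin{theorem}\label{limit}
Assume (A1), (A4) and $\xi=0$. For each $m_0\in\mathcal P_2(\R^d)$, System \eqref{mfg} has a solution, unique in law, and $m_t=\law X_t$ is the unique equilibrium flow of the MFG. For $N\ge N_0$ and $x\in\R^{Nd}$, the closed-loop equilibrium trajectory $X^N$ starting from $(0,x)$ satisfies
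\[
\sup_{0\le t\le T}W_2\big(m_{X^N_t},m_t\big)\le C\big(W_2(m_x,m_0)+1/N\big).
\]
\end{theorem}

\subsection{Smooth data}

Take $d=n=1$, $b=a$, $\ell=a^2/2$, $\xi=0$, $f^i=0$ and
\begin{equation}\label{ex}
g^i(x)=\frac1N\sum_{j=1}^N\Big(x^j+\frac12\chi(x^i-x^j)\Big),
\end{equation}
with $\chi$ even and convex. This mean field game is displacement monotone, because
\[
\eta\cdot\sG\eta=\frac1{4N}\sum_{i,j}\chi''(x^i-x^j)(\eta^i-\eta^j)^2\ge0 .
\]
For $\chi(y)=\sqrt{1+y^2}$, Theorems~\ref{main} and \ref{limit} apply. For the $\chi$ chosen below, all the assumptions hold at real points, and only the holomorphic extension is lost.

\begin{theorem}\label{ill}
Let $\chi\in C^\infty(\R)$ be even and convex, with $\chi(y)=|y|$ for $|y|\ge1$ and $\chi''>0$ on $(-1,1)$. For every $N\ge2$ there is $x_*\in\R^N$ such that \eqref{nash}, with the data \eqref{ex}, has either no germ or more than one germ of a $C^2$ solution at $(T,x_*)$. Germs are taken on the side $t\le T$.
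\end{theorem}

The loss of hyperbolicity behind this result was observed for two players in \cite{BS2}. The use of elliptic regularity to obstruct a Cauchy problem goes back to Hadamard; see \cite{Me}.

\section{Summary and future work}

For analytic displacement monotone data, the Nash system with many players can be solved on any horizon without any noise, and its deterministic equilibria converge to the first order MFG. For smooth data, local well-posedness can fail for every number of players.

We have not determined which alternative in Theorem~\ref{ill} occurs, nor whether uniqueness in Theorem~\ref{main} extends to all $C^2$ solutions. Interactions through the drift, and costs whose cross derivatives $D_jf^i$ are unbounded, are also left open.

\appendix

\section{Proof of Lemma~\ref{linear}}\label{aA}

For each path of $\xi$, the equation for $Z-\xi$ is an ordinary differential equation with a holomorphic Lipschitz right-hand side. Since $B$ is real at real points, $|\im B(s,z)|_\infty\le L|\im z|_\infty$. Since $\xi$ is real, $\im Z$ is absolutely continuous and
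\[
\frac d{ds}\varrho(s,Z_s)\ge R'-LR\ge c .
\]
So $Z$ stays in $\D$ and depends holomorphically on $z$. The bound on $DZ$ follows from the variational equation and the submultiplicativity of $\|\cdot\|_*$.

With a constant depending on $N$, $\xi$ and $B$, we have $\E\sup_s|Z_s|_2^2\le C(1+|z|_2^2)$. Also, $\xi$ has no fixed jump times. Dominated convergence now shows that $y$ is a field. By Cauchy's estimates, all its $z$-derivatives are fields too.

For $s>t$, the Markov property gives $y(t,z)=\E[y(s,Z_s)+\int_t^sh(\tau,Z_\tau)\,d\tau]$. Apply Dynkin's formula to $y(s,\cdot)$, divide by $s-t$, and let $s\downarrow t$. The right time derivative of $y$ equals the continuous function $-(\cL y+Dy\,B+h)$. Thus $y$ is $C^1$ in $t$ and solves the equation. Conversely, Dynkin's formula shows that any solution has the stated representation. \qed

\section{Proof of statements in Section~\ref{s3}}\label{aB}

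\subsection{Proof of Proposition~\ref{cone}(ii)}

Let $\mathscr H=\ell+p\cdot b$, and fix a real point $(\zeta_0,p_0)$ with $\mathscr H_a=0$. By the cone property and the decay of $D^2b$, we have $|p|\,|D^2b(\zeta)|\le C$ on the complex ball of radius $r_0/2$ about this point. Hence all second derivatives of $\mathscr H$ in $(\zeta,p)$ are bounded by $C$ there. The third derivatives are bounded on a smaller ball by Cauchy's estimate. Moreover $\mathscr H_{aa}(\zeta_0,p_0)\ge K_0^{-1}I$.

The holomorphic implicit function theorem therefore extends $\hat a$, with bounded derivative, to a complex ball of fixed radius about $(x_0,p_0)$. Two such balls meet, if at all, in a convex set containing an open set of real points. So the local extensions agree.

Now $H=\mathscr H(x,\hat a,p)$, $H_p=b(x,\hat a)$ and $H_x=\mathscr H_x(x,\hat a,p)$. This bounds $D^2H$, and then $D^3H$ on a smaller strip. At real points,
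\[
H_{pp}=-b_a\mathscr H_{aa}^{-1}b_a^\top,\qquad\eta\cdot H_{xx}\eta=\min_{\theta\in\R^n}\,(\eta,\theta)\cdot\mathscr H_{\zeta\zeta}(\eta,\theta).
\]
Together with (A1), these identities give \eqref{signs}. \qed

\subsection{Proof of Proposition~\ref{suff}}

We work at real points. Let $X$ be the characteristic of $B$, and put
\[
h^i=H(x^i,v^i)-v^i\cdot B^i+f^i,\qquad u^i(t,x)=\E\Big[g^i(X_T)+\int_t^Th^i(s,X_s)\,ds\Big].
\]
Then $D_kh^i=\delta_{ik}H_x(x^i,v^i)-(D_kB^i)^\top v^i+D_kf^i$. Let $P^i$ be the vector with blocks $P^{ii}=v^i$ and $P^{ik}=q^{ik}$. System \eqref{adj} says exactly that
\[
(\partial_t+\cL+B\cdot D)P^i+(DB)^\top P^i+Dh^i=0,\qquad P^i(T)=Dg^i .
\]
Dynkin's formula for $(DX_s)^\top P^i(s,X_s)$ gives
\[
P^i(t,x)=\E\Big[(DX_T)^\top Dg^i(X_T)+\int_t^T(DX_s)^\top Dh^i(s,X_s)\,ds\Big]=Du^i(t,x).
\]
Differentiation under the expectation is justified because $DX$ is bounded, while $Dg^i$ and $Dh^i$ grow at most linearly. In particular, $u^i$ has a bounded Hessian. As in Appendix~\ref{aA}, it is $C^1$ in $t$ and satisfies $\partial_tu^i+\cL u^i+B\cdot Du^i+h^i=0$. Since $D_iu^i=v^i$, this is \eqref{nash}.

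The feedbacks are Lipschitz by Proposition~\ref{cone}. If player $i$ alone deviates to a control $\alpha$, then Dynkin's formula and \eqref{nash} give, along the resulting trajectory,
\[
J^i-u^i(t,x)=\E\int_t^T\big(\ell(X^i,\alpha)+v^i\cdot b(X^i,\alpha)-H(X^i,v^i)\big)ds\ge0 .
\]
Equality holds for $\alpha=\hat a(X^i,v^i)$. \qed

\section{Proof of Lemma~\ref{step}}\label{aC}

Choose $\delta$ so that
\[
e^{L\delta}\le2,\qquad\big(2M+\delta(L+C_0)\big)e^{L\delta}\le4M .
\]
Let $R(t)=re^{-L(t_1-t)}$ on $[(t_1-\delta)^+,t_1]$, and let $\mathscr V$ be the set of fields $v$ on $\D$ with $\|Dv\|_*\le4M$. For $v\in\mathscr V$ we have $|\im v|_\infty\le r_1/2$. So $B=H_p(z,v)$ is well defined and $\|DB\|_*\le L$. With $Z$ its characteristic, define
\[
(\Phi v)(t,z)=\E\Big[\phi(Z_{t_1})+\int_t^{t_1}\big(H_x(Z_s,v(s,Z_s))+\mathsf f(Z_s)\big)ds\Big].
\]
Differentiating in $z$ and using \eqref{flow}, we get $\|D\Phi v\|_*\le(2M+\delta(L+C_0))e^{L\delta}$. Thus $\Phi$ maps $\mathscr V$ into itself.

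In the rest of this proof, constants may depend on $N$, $\xi$ and the data; this does not affect $\delta$. Let $v_0=\phi$ and $v_{k+1}=\Phi v_k$. Since
\[
|(\Phi v)(t,0)|_2\le C+C\int_t^{t_1}|v(s,0)|_2\,ds,
\]
the iterates have a common linear growth bound. Their characteristics therefore satisfy $\E|Z_s|_2\le C(1+|z|_2)$, uniformly in $k$.

For $v,v'\in\mathscr V$, the Lipschitz bounds and Gr\"onwall's lemma give
\[
|\Phi v-\Phi v'|_2(t,z)\le C\,\E\int_t^{t_1}|v-v'|_2(s,Z_s)\,ds,
\]
where $Z$ is the characteristic associated with $v$. So $\Delta_k(t)=\sup_z|v_{k+1}-v_k|_2/(1+|z|_2)$ satisfies $\Delta_{k+1}(t)\le C\int_t^{t_1}\Delta_k(s)\,ds$. Hence $\sum_k\sup_t\Delta_k<\infty$, and $v_k$ converges to a fixed point in $\mathscr V$. It solves the equation by Lemma~\ref{linear}, and $R\ge r/2$. \qed

\section{Proof of statements in Section~\ref{s6}}\label{aD}

\subsection{Proof of Theorem~\ref{limit}}

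Norms and inner products here are those of $L^2(\Omega;\R^d)$. First,
\begin{equation}\label{mono}
\begin{aligned}
\langle D_xF(X,\law X)-D_xF(X',\law X'),X-X'\rangle&\ge-\lambda\|X-X'\|^2,\\
\langle D_xG(X,\law X)-D_xG(X',\law X'),X-X'\rangle&\ge0 .
\end{aligned}
\end{equation}
If the law of $(X,X')$ is an empirical measure, this follows from (A3) and (A4) by repeating its atoms and letting $N\to\infty$. The general case follows by density.

Let $(X,P)$ and $(X',P')$ satisfy the differential equations and the terminal condition in \eqref{mfg}, with errors in the backward equation and the terminal condition of total size at most $\varepsilon$. Denote differences by $\delta X$ and $\delta P$. Put $S=\sup_t(\|\delta X_t\|+\|\delta P_t\|)$ and $\theta=\|\delta X_0\|+\varepsilon$. Differentiating $\langle\delta X,\delta P\rangle$ and using \eqref{signs} and \eqref{mono} gives
\[
c_1\int_0^T\|\delta P\|^2dt\le C\theta S .
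\]
The equations themselves give $S^2\le C\theta^2+C\int_0^T\|\delta P\|^2dt$. Therefore
\begin{equation}\label{stab}
S\le C(\|\delta X_0\|+\varepsilon).
\end{equation}

Along the closed-loop trajectory, let $P^{N,i}_t=D_iu^i(t,X^N_t)$. By \eqref{adj},
\[
\dot P^{N,i}=-H_x(X^{N,i},P^{N,i})-D_if^i(X^N)-\cE^i .
\]
Let $I$ be a uniformly distributed random index. By (A4) and Proposition~\ref{sharp}, $(X^{N,I},P^{N,I})$ solves \eqref{mfg} with initial law $m_x$ and error $C/N$.

Fix $X_0$ with law $m_0$ on a space that also carries an independent uniform variable. We can then choose $I$ so that $\|x^I-X_0\|=W_2(m_x,m_0)$. Take initial configurations with $m_x\to m_0$. By \eqref{stab}, the approximate solutions form a Cauchy sequence, and the limit solves \eqref{mfg}. The same inequality gives the stated rate. Applied to two solutions coupled through their initial value, it gives uniqueness in law.

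Finally, apply (A3) to variations of a single player and let $N\to\infty$. With \eqref{signs}, this shows that $H(\cdot,p)+F(\cdot,m)$ and $G(\cdot,m)$ are convex. So the maximum principle is sufficient as well as necessary for the representative player, and \eqref{mfg} characterizes the equilibrium. \qed

\subsection{Proof of Theorem~\ref{ill}}

Here the Nash system is
\[
\partial_tu^i=\tfrac12(D_iu^i)^2+\sum_{j\ne i}D_ju^j\,D_ju^i .
\]
Let $x_*^1=1$, $x_*^2=0$ and $x_*^l=3(l-2)$ for $l\ge3$. Near $x_*$, each $g^i$ is an affine function plus a function of $y=x^1-x^2$. Hence, for small $\tau\in\mathcal T:=\{\tau:\tau^1=\tau^2\}$, we have $g^i(x+\tau)=g^i(x)+\kappa^i\cdot\tau$ with constant vectors $\kappa^i$.

Suppose that there is exactly one germ, represented by $u$. For $\tau$ in a small closed ball of $\mathcal T$, the functions $u^i_\tau(t,x)=u^i(t,x+\tau)-\kappa^i\cdot\tau$ also solve the system near $(T,x_*)$. So $u_\tau=u$ on $U_k=(T-1/k,T]\times B_{1/k}(x_*)$ for some large $k=k(\tau)$. For fixed $k$, the set of such $\tau$ is closed. By Baire's theorem, one $k$ works for an open set of $\tau$. Differentiating the identity $u_\tau=u$ in $\tau$ and in $x$, we obtain
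\[
\partial_eu^i=\kappa^i\cdot e\quad\text{on }U_k,\qquad e\in\mathcal T .
\]
Thus $Du^i$ depends only on $(t,y)$, and $D_lu^i$ is constant for $l\ge3$. Moreover, \eqref{ex} shows that $(D_1+D_2)u^1$ and $(D_1+D_2)u^2$ equal the same constant $\kappa_0$.

Put $p=D_1u^1$ and $q=D_2u^2$. Differentiating the first two equations gives
\[
p_t=\partial_y\big(\tfrac12p^2+q(\kappa_0-p)\big),\qquad q_t=-\partial_y\big(\tfrac12q^2+p(\kappa_0-q)\big).
\]
In the variables $\mu=\kappa_0-(p+q)/2$ and $\nu=p-q$, this reads
\[
\mu_t=\tfrac12\partial_y(\mu\nu),\qquad\nu_t=\partial_y\big(\tfrac34\nu^2-\mu^2\big).
\]
Since $\mu=(D_2u^1+D_1u^2)/2$ and $\nu=D_1u^2-D_2u^1$, the terminal values are $\mu=1/N$ and $\nu=\chi'(y)/N$.

The first equation provides a function $\omega$, of class $C^2$ up to $t=T$, with $\omega_y=\mu$ and $\omega_t=\mu\nu/2$. The second equation becomes
\[
\omega_{tt}-2\nu\,\omega_{ty}+\big(\tfrac34\nu^2+\mu^2\big)\omega_{yy}=0,\qquad\mu=\omega_y,\quad\nu=2\omega_t/\omega_y .
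\]
This quasilinear equation has analytic coefficients. It is elliptic near $(T,1)$, because $|\nu|<2\mu$ there. Its Dirichlet datum $\omega(T,y)=y/N+\text{const}$ is analytic.

A solution of such an equation that is $C^2$ up to a flat piece of boundary is smooth up to it, by Schauder theory. It is then analytic up to it, by Morrey's theorem \cite{Mo}. Hence $\omega_t(T,y)=\chi'(y)/(2N^2)$ is analytic at $y=1$. This is impossible, since $\chi''$ is positive just to the left of $1$ and zero to the right. \qed

\end{document}
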